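\documentclass[reqno,a4paper,10pt]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\kk}{\langle k\rangle}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Finite order solutions of linear differential equations]{Finite order solutions of linear differential equations with a dominant coefficient}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $A$ and $B$ be entire functions whose orders satisfy $\rho(B)<\rho(A)$. Hellerstein, Miles and Rossi proved that all non-constant solutions of $f''+Af'+Bf=0$ have infinite order if $\rho(A)\le 1/2$. Solutions of finite order occur for $\rho(A)=1$, and the range $1/2<\rho(A)<1$ was left open. We show that solutions of finite order occur throughout this range, for every value of $\rho(B)<\rho(A)$. The solution is constructed first, subject to the interpolation property
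$$f''(c)+B(c)f(c)=0\quad\text{whenever}\quad f'(c)=0,$$
and $A$ is then obtained as a quotient.

For polynomial $B$ we find all possible orders: a pair $\rho(A)<1$, $\rho(f)<\infty$ occurs if and only if $1/\rho(A)+1/\rho(f)\le 2$.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ and $B\not\equiv0$ be entire functions. Every solution of
\begin{equation}\label{eq:de}
f''+Af'+Bf=0
\end{equation}
is entire, and the non-trivial ones are non-constant. We want to decide whether a non-trivial solution can have finite order when $A$ has larger order than $B$, but order less than one. The history of this problem is reviewed in Section~\ref{sec:results}.

Growth is measured as follows. The order of an entire function $f$ is
$$\rho(f)=\limsup_{r\to\infty}\frac{\log^+\log^+M(r,f)}{\log r}=\limsup_{r\to\infty}\frac{\log^+T(r,f)}{\log r},$$
where $M(r,f)$ is the maximum modulus. The symbols $m(r,f)$, $N(r,f)$ and $T(r,f)$ have their usual meaning in Nevanlinna theory \cite{L}. We write $a\lesssim b$ if $a\le Cb$ for a constant $C$, and $a\simeq b$ if $a\lesssim b\lesssim a$. For $k\in\Z$ we put $\kk=1+|k|$. The principal logarithm is denoted by $\Log$.

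Our solutions are produced by quasiconformal maps. Let $\mu_g=g_{\bar\zeta}/g_\zeta$ denote the complex dilatation, and fix $0<\kappa<1$. We use three classical facts. See \cite[Chapters~3 and~5]{AIM} for the first two, and \cite[Chapter~V, \S6]{LV} for the third, which is the Teichm\"uller--Wittich--Belinskii theorem.
\begin{enumerate}
\item[(Q1)] If $g\colon\C\to\C$ is smooth and non-constant and $|g_{\bar\zeta}|\le\kappa|g_\zeta|$, then $g=f\circ\phi$, where $f$ is entire and $\phi$ is the quasiconformal homeomorphism of $\C$ which fixes $0$ and $1$ and has $\mu_\phi=\mu_g$ a.e. If a sequence of such dilatations converges a.e., then the corresponding maps $\phi$ converge locally uniformly to the map that belongs to the limit.
\item[(Q2)] There are $C$ and $L$, depending only on $\kappa$, such that each quasiconformal homeomorphism $\phi$ of $\C$ with $|\mu_\phi|\le\kappa$ satisfies
$$\frac{|\phi(a)-\phi(c)|}{|\phi(b)-\phi(c)|}\le C\left|\frac{a-c}{b-c}\right|^L,\qquad |a-c|\ge|b-c|>0.$$
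\item[(Q3)] If in addition $\phi(0)=0$ and $|\mu_\phi|\le\nu$, where $\int_{|z|>1}\nu(z)|z|^{-2}\,dx\,dy<\infty$, then there is $c\neq0$ such that $\phi(z)/(cz)\to1$ as $z\to\infty$, at a rate depending only on $\kappa$ and $\nu$.
\end{enumerate}

Lower bounds for the order come from the Carleman--Tsuji inequality \cite[Theorem~III.67 and its corollary]{T}. Let $v\ge0$ be continuous and subharmonic near $\{|z|\le2r\}$. Let $\theta(t)$ be the angular measure of $\{v>0\}$ on $|z|=t$, with the convention that $\theta(t)=\infty$ if $v>0$ on the whole circle. Then, with an absolute constant,
\begin{equation}\label{eq:tsuji}
v(z_0)\lesssim\exp\bigg(-\pi\int_{2|z_0|}^r\frac{dt}{t\,\theta(t)}\bigg)\max_{|z|=2r}v(z),\qquad |z_0|<r/2.
\end{equation}

\section{Results}\label{sec:results}

Section~\ref{subsec:main} contains the existence theorems, and Section~\ref{subsec:sharp} shows that the orders obtained for polynomial $B$ are best possible. The method, and the intermediate results on which the existence theorems rest, are described in Section~\ref{subsec:inter}.

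\subsection{The main results}\label{subsec:main}

If $\rho(A)<\rho(B)$, then every non-trivial solution of \eqref{eq:de} has infinite order \cite{Gu}. Equal orders give no such conclusion, because $e^z$ is a solution whenever $B=-1-A$.

Suppose that $\rho(B)<\rho(A)$. Extending work of Ozawa \cite{O}, Gundersen \cite{Gu} showed that all non-trivial solutions have infinite order if $\rho(A)<1/2$. Hellerstein, Miles and Rossi \cite{HMR} reached $\rho(A)\le1/2$. On the other hand, $1+e^z$ solves $f''+e^{-z}f'-f=0$; see \cite{F}. These works leave open whether
$$\rho(B)<\rho(A),\qquad 1/2<\rho(A)<1,$$
forces infinite order. The later positive results known to us require more of $A$. For instance, Laine and Wu \cite{LW} assume that $T(r,A)\sim\log M(r,A)$ outside a set of finite logarithmic measure, and Kwon and Kim \cite{KK} allow a larger exceptional set.

The answer is negative, and $B$ can even be any polynomial of sufficiently high degree.

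\begin{theorem}\label{thm:main}
Let $0<\rho<\sigma<\infty$ satisfy
\begin{equation}\label{eq:orders}
\frac1\rho+\frac1\sigma\le2.
\end{equation}
There is $d=d(\rho,\sigma)$ with the following property. For every polynomial $B$ of degree at least $d$ there are an entire function $A$ and a solution $f$ of \eqref{eq:de} such that
$$T(r,A)\simeq r^\rho,\qquad \log M(r,f)\simeq r^\sigma,\qquad r\to\infty.$$
In particular, $\rho(A)=\rho$ and $\rho(f)=\sigma$.
\end{theorem}

Every $\rho>1/2$ is allowed in Theorem~\ref{thm:main}, so the constant $1/2$ in \cite{HMR} is sharp. Nor does it help to require that $B$ be transcendental, or to prescribe its order.

\begin{theorem}\label{thm:trans}
Let $1/2<\rho<1$ and $0<\beta<\rho$. There are entire functions $A$ and $B$ with $\rho(A)=\rho$ and $\rho(B)=\beta$ for which \eqref{eq:de} has a solution of order $\rho/(2\rho-1)$.
\end{theorem}

We do not optimize $d$, and we do not know whether Theorem~\ref{thm:main} holds for polynomials of every degree.

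\subsection{The possible orders}\label{subsec:sharp}

An inequality of the form \eqref{eq:orders} is familiar from the Bank--Laine problem on zeros of solutions of $f''+af=0$. There it was proved by Rossi \cite{R}, and shown to be sharp by Bergweiler and Eremenko \cite{BE1,BE2}. Like Rossi, we apply \eqref{eq:tsuji} in two disjoint regions. For coefficients with prescribed growth in sectors, related lower bounds are in \cite{Gu}.

\begin{theorem}\label{thm:lower}
Let $A$ be transcendental and of finite order, and let $B\not\equiv0$ be a polynomial. If $f$ is a non-trivial solution of \eqref{eq:de} of finite order, then $\rho(A)$ and $\rho(f)$ are positive and $1/\rho(A)+1/\rho(f)\le2$.
\end{theorem}

If $\rho<1$, then \eqref{eq:orders} implies $\sigma>1>\rho$. Thus Theorems~\ref{thm:main} and~\ref{thm:lower} combine to the following description.

\begin{corollary}
Let $0\le\rho<1$ and $0\le\sigma<\infty$. An equation \eqref{eq:de} with $\rho(A)=\rho$, with a polynomial $B\not\equiv0$, and with a non-trivial solution of order $\sigma$ exists if and only if $\rho>1/2$ and $\sigma\ge\rho/(2\rho-1)$.
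\end{corollary}

\subsection{The interpolation property}\label{subsec:inter}

Gr\"ohn \cite{Gr} described the solutions of $f''+af=0$ in the unit disc under a Carleson measure condition on $a$. They are the products $Pe^g$, where $P$ is an interpolating Blaschke product, $g\in\mathrm{BMOA}$, and $P''+2g'P'=0$ at the zeros of $P$. The last condition says exactly that $P$ solves an equation \eqref{eq:de} with $A=2g'$ and with the analytic coefficient $B=-(P''+2g'P')/P$. We take our plan from there: build the solution from its zeros, replace the differential equation by an interpolation property, and estimate the missing coefficient as a quotient.

In our problem $B$ is given, so we divide by $f'$. If the zeros of $f'$ are simple, then
\begin{equation}\label{eq:A}
A=-\frac{f''+Bf}{f'}
\end{equation}
is entire if and only if
\begin{equation}\label{eq:iprop}
f''(c)+B(c)f(c)=0\quad\text{whenever}\quad f'(c)=0.
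\end{equation}
In contrast to \cite{Gr}, there is no free function with which to interpolate, and \eqref{eq:iprop} has to be achieved by the position of the zeros. We arrange them in small clusters. A cluster of $n$ zeros carries $n-1$ critical points. As a result, the growth of $f$ is governed by the number of zeros, and that of $A$ by the much smaller number of clusters.

A single cluster is a perturbed Hermite polynomial. That these polynomials appear at turning points of \eqref{eq:de} is known in singular perturbation theory as Ackerberg--O'Malley resonance \cite{AO}. What we need is a stability estimate with only polynomial loss in the degree. From now on $c_0=10^{-7}$.

\begin{proposition}\label{prop:hermite}
Let $n\ge2$. For each $e=(e_1,\dots,e_{n-1})\in\C^{n-1}$ with $\|e\|_\infty\le c_0n^{-4}$ there is a monic polynomial $P_e$ of degree $n$, with distinct critical points $\eta_1(e),\dots,\eta_{n-1}(e)$, such that
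$$P_e''(\eta_j(e))+(1+e_j)P_e(\eta_j(e))=0,\qquad j=1,\dots,n-1.$$
The zeros and critical points of $P_e$ have modulus less than $4n$. Both $P_e$ and $\eta_j(e)$ depend continuously on $e$.
\end{proposition}

Given integers $n_k\ge2$, $k\in\Z$, consider the parameter set
$$\Omega=\prod_{k\in\Z}\big\{(s_k,e_k)\in\C\times\C^{n_k-1}:\ |s_k|\le c_0n_k^{-5},\ \|e_k\|_\infty\le c_0n_k^{-4}\big\}.$$
It is convex, and it is compact and metrizable in the product topology. A point $\omega\in\Omega$ determines the monic polynomials
$$p_k(\xi)=s_k^{n_k}P_{e_k}(\xi/s_k),$$
where $p_k(\xi)=\xi^{n_k}$ if $s_k=0$. They depend continuously on $\omega$, and their zeros and critical points satisfy
\begin{equation}\label{eq:cluster}
|\xi|\le4c_0n_k^{-4}.
\end{equation}

The next result joins all these polynomials into one entire function without creating other critical points. Its proof adapts the surgery of Bergweiler and Eremenko \cite{BE1,BE2}. From them we borrow the gluing of periodic functions with varying integer parameters along horizontal lines, and the use of spirals. Let $\Delta=\{|\xi|<1/4\}$.

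\begin{proposition}\label{prop:family}
Let $0<\rho<\sigma<\infty$ satisfy \eqref{eq:orders}, and put $\gamma=\sigma/\rho$. There are $L>0$ and integers $n_k\ge2$ with $n_k\simeq\kk^{\gamma-1}$ for which the following holds. To each $\omega\in\Omega$ correspond an entire function $f$ and univalent functions $\psi_k\colon\Delta\to\C\setminus\{0\}$, $k\in\Z$, with pairwise disjoint images, such that
\begin{enumerate}
\item[\rm(i)] $f\circ\psi_k=p_k$, and $ff'$ has no zeros outside $\bigcup_k\psi_k(\Delta)$;
\item[\rm(ii)] $\log M(r,f)\simeq r^\sigma$ as $r\to\infty$;
\item[\rm(iii)] $|\psi_k(\xi)|\simeq\kk^{1/\rho}$ and $|\psi_k'(0)|\gtrsim\kk^{-L}$, uniformly in $k$, $\xi$ and $\omega$;
\item[\rm(iv)] each $\psi_k$ depends continuously on $\omega$, in the sense of uniform convergence;
\item[\rm(v)] if equality holds in \eqref{eq:orders}, then $|\arg(-\psi_k(\xi))|\to\pi/(2\rho)$ as $|k|\to\infty$, uniformly in $\xi$ and $\omega$.
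\end{enumerate}
\end{proposition}

Let $U_k$ be the union of the sets $\psi_k(\Delta)$ over all $\omega\in\Omega$. If $B$ is large on these sets, then some member of the family has the interpolation property.

\begin{proposition}\label{prop:fixed}
In the setting of Proposition~\ref{prop:family} there is $C_0=C_0(\rho,\sigma)>0$ with the following property. Let $B$ be entire with $\rho(B)<\rho$, and suppose that for each $k\in\Z$ there is $\Gamma_k\ge1$ such that
\begin{equation}\label{eq:large}
|B(z)|\ge C_0\,\Gamma_k^2\,\kk^{2L+10\gamma},\qquad \left|\frac{zB'(z)}{B(z)}\right|\le\Gamma_k,\qquad z\in U_k.
\end{equation}
Then, for some $\omega\in\Omega$, the function $A$ in \eqref{eq:A} is entire and $T(r,A)\simeq r^\rho$ as $r\to\infty$.
\end{proposition}

\section{Proofs of the results}

We begin with the three propositions, from which the existence theorems follow quickly.

\begin{proof}[Proof of Proposition~\ref{prop:hermite}]
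Let $\|\cdot\|$ be the $L^2$ norm of the standard Gaussian measure on the real line, and let $h_0,h_1,\dots$ be the orthonormal Hermite polynomials. We use the classical identities \cite{S}
$$h_l'=\sqrt l\,h_{l-1},\qquad h_l''-xh_l'+lh_l=0,\qquad \sum_{l=0}^{n-1}h_l^2=(h_n')^2-h_nh_n''.$$
Let $x_1,\dots,x_{n-1}\in[-2\sqrt n,2\sqrt n]$ be the zeros of $h_{n-1}$, and put $b_j=h_n(x_j)\neq0$. Then $h_n''(x_j)=-nb_j$ and $\sum_{l<n}h_l(x_j)^2=nb_j^2$. The Gauss quadrature formula with nodes $x_j$ therefore gives
\begin{equation}\label{eq:gauss}
\|v\|^2=\frac1n\sum_{j=1}^{n-1}\left|\frac{v(x_j)}{b_j}\right|^2,\qquad v\in X,
\end{equation}
where $X$ is the space of complex polynomials of degree at most $n-2$. If $\deg v\le n$, then $|v(x_j)|\le\sqrt{n+1}\,|b_j|\,\|v\|$ by the Cauchy--Schwarz inequality, and $\|v'\|\le\sqrt n\,\|v\|$. Summing the Taylor series at $x_j$, we get
\begin{equation}\label{eq:point}
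|v^{(l)}(x)|\le4n^{(l+1)/2}|b_j|\,\|v\|,\qquad |x-x_j|\le n^{-1/2},\quad l\ge0.
\end{equation}

Put $t=1/(20n)$ and $\delta=1/(200n)$. By \eqref{eq:point} with $l=3$, we have $|h_n''+nb_j|\le\frac25n|b_j|$ for $|x-x_j|\le2t$. So $x_j$ is the only zero of $h_n'$ there, and the discs $|x-x_j|\le t$ are pairwise disjoint. Let $q\in X$, $\|q\|<\delta$, and $p=h_n+q$. On the $j$th disc \eqref{eq:point} yields
$$|p-b_j|\le\frac{|b_j|}4,\qquad |p''+nb_j|\le\frac{n|b_j|}4,\qquad |p'(x_j)|\le\frac{|b_j|}{50}.$$
On its boundary, $|p'(x)+nb_j(x-x_j)|\le(\frac1{50}+\frac1{80})|b_j|<n|b_j|t$. By Rouch\'e's theorem, $p'$ has exactly one zero $x_j(q)$ in the disc, and this zero is holomorphic in $q$. Define
$$\Psi_j(q)=-\frac{p''(x_j(q))+np(x_j(q))}{np(x_j(q))},\qquad j=1,\dots,n-1.$$
Then $\Psi=(\Psi_j)$ is holomorphic for $\|q\|<\delta$, with $\Psi(0)=0$ and $\|\Psi(q)\|_\infty\le1$.

The derivative of $x_j(\cdot)$ at the origin in the direction $q$ is $-q'(x_j)/h_n''(x_j)$, and $h_n'''(x_j)=x_jh_n''(x_j)$. Hence
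$$D\Psi_j(0)q=-\frac{v(x_j)}{nb_j},\qquad v=q''-xq'+nq.$$
The map $q\mapsto v$ multiplies $h_l$ by $n-l$, so $v\in X$ and $\|v\|\ge\|q\|$. By \eqref{eq:gauss}, $\|q\|\le n\|D\Psi(0)q\|_\infty$. Since $\dim X=n-1$, the map $D\Psi(0)$ is invertible, and its inverse has norm at most $n$.

Cauchy's estimate and the Schwarz lemma give $\|D\Psi(q)-D\Psi(0)\|\le8\|q\|/\delta^2$ for $\|q\|<\delta/2$. Consequently
$$q\mapsto q-D\Psi(0)^{-1}(\Psi(q)-e)$$
is a contraction with constant $1/2$ of the ball $\|q\|\le\delta^2/(16n)$ into itself, provided that $\|e\|_\infty\le\delta^2/(32n^2)$. This covers $\|e\|_\infty\le c_0n^{-4}$. The fixed point $q$ is continuous in $e$ and satisfies $\Psi(q)=e$.

Let $P_e(x)$ be the monic multiple of $p(x/\sqrt n)$, and let $\eta_j=\sqrt n\,x_j(q)$. The required identities hold, and $|\eta_j|\le3n$. Since $P_e$ has no term of degree $n-1$,
$$\frac{P_e(x)}{P_e'(x)}=\frac xn-\sum_{j=1}^{n-1}\frac1{(1+e_j)(x-\eta_j)}.$$
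For $|x|\ge4n$ the first term has modulus at least $4$ and the sum has modulus at most $2$. Thus $P_e(x)\neq0$ there.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:family}]
For $\tau\ge0$ put
$$\Lambda=2\tau(1-1/\gamma)+i\pi(1+1/\gamma),\qquad \alpha=2\pi i/\Lambda.$$
As $\tau$ increases from $0$ to $\infty$, the number $\re\alpha$ decreases from $2/(1+1/\gamma)$ to $0$. By \eqref{eq:orders} we can fix $\tau$ so that $\re\alpha=1/\rho$, and $\tau=0$ in the case of equality. Fix also a smooth function $\chi$ with $\chi=0$ on $(-\infty,0]$, $\chi=1$ on $[1,\infty)$ and $0\le\chi'\le2$. We write $\zeta=x+iy$.

\smallskip
\emph{Step 1: the integers $n_k$.} Let $\lambda$ be smooth and non-decreasing, with $\lambda(t)=1$ for $t\le1$ and $\lambda(t)=t^{\gamma-1}$ for $t\ge2$. Put $b=\sup_{t>0}(1+t\lambda'(t)/\lambda(t))$. For a large constant $K\ge1$ define
$$\Phi(re^{i\theta})=re^{i\theta}\lambda(re^{\tau\sin\theta}),\qquad W(\zeta)=K^\gamma\,\Phi\Big(\frac{bx+iy}K\Big).$$
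The map $\Phi$ is a sense-preserving diffeomorphism of $\C$ which preserves each ray from the origin, and it is homogeneous of degree $\gamma$ near infinity. Hence $\Phi$ and $W$ are quasiconformal. In Steps 1 and 2 the implied constants do not depend on $K$.

On the imaginary axis, $W(iy)=iH(y)$ and $W_x(iy)=J(y)$, where $H$ and $J$ are real and
$$H'(y)=K^{\gamma-1}\big(\lambda(t)+t\lambda'(t)\big),\qquad J(y)=bK^{\gamma-1}\lambda(t),\qquad t=|y|e^{\tau\operatorname{sgn}y}/K.$$
Thus $H'\le J\le bH'$ and $H'\simeq(K+|y|)^{\gamma-1}$. The second derivatives of $W$ are $O((K+|y|)^{\gamma-2})$ for $|x|\le11$. Put
$$\delta=\min\{1,\gamma-1\},\qquad \varepsilon=\varepsilon(y)=(K+|y|)^{-\delta},$$
so that both $1$ and $(K+|y|)^{\gamma-2}$ are $O(\varepsilon H')$. Define
$$l_k=\big\lfloor H(2\pi k)/(2\pi)\big\rfloor,\qquad n_k=l_{k+1}-l_k,$$
and let $n$ be the smooth function given by
$$n(y)=n_{k-1}+(n_k-n_{k-1})\chi(y-2\pi k),\qquad |y-2\pi k|\le\pi.$$
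By the mean value theorem, for $|y-2\pi k|\le\pi$,
\begin{equation}\label{eq:n}
\begin{gathered}
n(y)=H'(y)+O(\varepsilon H'),\qquad n'(y)=O(\varepsilon H'),\\
2\pi l_k+n(y)(y-2\pi k)=H(y)+O(\varepsilon H').
\end{gathered}
\end{equation}
In particular, $n_k\simeq(K+|k|)^{\gamma-1}$ and $n_k\ge2$ if $K$ is large.

\smallskip
\emph{Step 2: a model with multiple zeros.} For $x\le10$ put
$$g_0(\zeta)=(1+e^\zeta)^{n(y)}.$$
We take the principal power in the strips $|y-2\pi k|<\pi$. Near the lines $y=(2k+1)\pi$ the exponent is the integer $n_k$, so $g_0$ is smooth. Outside the strips $0\le y-2\pi k\le1$ it is holomorphic, and its only zeros and critical points are $\zeta_k=(2k+1)\pi i$. Inside these strips, let $\ell=\Log(1+e^\zeta)$. Then $\ell/\ell'$ is bounded for $x\le10$, and
$$(n\ell)_{\bar\zeta}=\tfrac i2n'\ell,\qquad (n\ell)_\zeta=n\ell'-\tfrac i2n'\ell.$$
By \eqref{eq:n}, for large $K$ the Jacobian of $g_0$ is positive there. Moreover,
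\begin{equation}\label{eq:mu}
|\mu_{g_0}(\zeta)|\lesssim\varepsilon(y),\qquad x\le10.
\end{equation}

For $x>0$ define
$$G^*(\zeta)=2\pi il_k+n(y)\big(\zeta-2\pi ik+\Log(1+e^{-\zeta})\big),\qquad |y-2\pi k|\le\pi.$$
Since $l_{k+1}-l_k=n_k$, consecutive formulas coincide near $y=(2k+1)\pi$. So $G^*$ is smooth, and $e^{G^*}=g_0$ for $0<x\le10$. We extend $g_0$ smoothly to $\C$ by
$$g_0=e^G,\qquad G=\big(1-\chi(x-10)\big)G^*+\chi(x-10)W,\qquad x>0.$$
For $10\le x\le11$, both $\Log(1+e^{-\zeta})$ and its derivative have modulus less than $10^{-4}$. By \eqref{eq:n} and Taylor's formula, for large $K$ each of
\begin{gather*}
G^*-(H'x+iH),\qquad G^*_x-H',\qquad G^*_y-iH',\\
W-(Jx+iH),\qquad W_x-J,\qquad W_y-iH'
\end{gather*}
has modulus at most $10^{-3}H'$ in this strip. It follows that
$$\left|\frac{G_x}{H'}-a\right|\le\frac1{100},\qquad \left|\frac{G_y}{H'}-i\right|\le\frac1{100},$$
where
$$a=1+\big(\chi(x-10)+x\chi'(x-10)\big)(J/H'-1)\in[1,23b].$$
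Hence $G_\zeta\neq0$ and $|\mu_G|\le(a-1+\frac1{50})/(a+1-\frac1{50})$, which is bounded away from one. For $x\ge11$ we have $g_0=e^W$.

Now fix $K$ so large that all of the above holds and $\|\mu_{g_0}\|_\infty<1$. Away from the points $\zeta_k$, the map $g_0$ is zero-free and has positive Jacobian.

\smallskip
\emph{Step 3: splitting the zeros.} On the set
$$D_k=\{\zeta_k+\Log(1-\xi):|\xi|\le1/2\}$$
we use the conformal coordinate $\xi=1+e^\zeta$. These sets are pairwise disjoint and lie in $|x|<1$, and $g_0=\xi^{n_k}$ on $D_k$. Let $\omega\in\Omega$, and put $E_k(\xi)=\sum\Log(1-\xi'/\xi)$, where $\xi'$ runs over the zeros of $p_k$. By \eqref{eq:cluster}, $|E_k|$ and $|E_k'|$ are at most $10^{-4}n_k$ for $|\xi|\ge1/4$. Let $g=g_0$ outside $\bigcup_kD_k$, and on $D_k$ let
$$g=\begin{cases}p_k(\xi),&|\xi|\le1/4,\\ \xi^{n_k}\exp\big(\chi(2-4|\xi|)E_k(\xi)\big),&1/4\le|\xi|\le1/2.\end{cases}$$
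Then $g$ is smooth. In the annulus, the first derivatives of $\chi(2-4|\xi|)E_k$ have modulus at most $10^{-3}n_k$, whereas $|n_k/\xi|\ge2n_k$. Thus $|\mu_g|\le\kappa<1$ in $\C$, with $\kappa$ independent of $\omega$. Outside the parts of the sets $D_k$ where $|\xi|<1/4$, the map $g$ is zero-free and has positive Jacobian. Inside those parts $\mu_g=0$. At each point, $\mu_g$ is continuous in $\omega$.

\smallskip
\emph{Step 4: straightening.} For $|\theta|\le\pi/2$ and large $r$, homogeneity gives
$$\Log W(re^{i\theta})=\gamma\big(\log r+\Theta(\theta)\big),$$
where $\Theta$ is smooth, $\im\Theta'>0$, and $\gamma\Theta(\pm\pi/2)=\pm((\gamma-1)\tau+i\pi/2)$. Extend $\Theta$ continuously by $\Theta'=i$ on $(\pi/2,3\pi/2)$. Its increment over $[-\pi/2,3\pi/2]$ is $\Lambda$, so we can extend it further by $\Theta(\theta+2\pi)=\Theta(\theta)+\Lambda$. The map $t+i\theta\mapsto\alpha(t+\Theta(\theta))$ is a sense-preserving bi-Lipschitz homeomorphism of $\C$ which commutes with translation by $2\pi i$. Therefore
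$$Z(re^{i\theta})=\exp\big(\alpha(\log r+\Theta(\theta))\big),\qquad Z(0)=0,$$
is a quasiconformal homeomorphism of $\C$. It satisfies $|Z(\zeta)|\simeq|\zeta|^{1/\rho}$, and it distorts the measure $|\zeta|^{-2}dx\,dy$ by a bounded factor.

The map $Z$ is conformal for $x<0$, and it equals $W^{\alpha/\gamma}$ for $x>0$ and large $|\zeta|$. Together with \eqref{eq:mu}, this shows that
$$|\mu_g-\mu_Z|\lesssim(1+|y|)^{-\delta}+\mathbf 1_{\{|x|\le11\}}$$
uniformly in $\omega$. The right-hand side is integrable near infinity against $|\zeta|^{-2}dx\,dy$. Let $\phi$ be the map given by (Q1), which is continuous in $\omega$. Since $|\mu_{\phi\circ Z^{-1}}|\circ Z\lesssim|\mu_g-\mu_Z|$, we may apply (Q3) to $\phi\circ Z^{-1}$. We find $c(\omega)\ne0$ such that $\phi/(c(\omega)Z)\to1$ at infinity, uniformly in $\omega$. By this uniformity, $c(\omega)$ is continuous. Replace $\phi$ by $\phi/c(\omega)$. The new map is still continuous in $\omega$, and since $\Omega$ is compact,
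\begin{equation}\label{eq:phi}
\lim_{\zeta\to\infty}\frac{\phi(\zeta)}{Z(\zeta)}=1,\qquad |\phi(\zeta)|\simeq|\zeta|^{1/\rho}\quad\text{for }|\zeta|\ge1,
\end{equation}
both uniformly in $\omega$. Define
$$f=g\circ\phi^{-1},\qquad \psi_k(\xi)=\phi\big(\zeta_k+\Log(1-\xi)\big).$$
Then $f$ is entire, and $\psi_k$ is univalent in $\Delta$ because $\mu_g=0$ on the corresponding set.

Properties (i) and (iv) follow from Step 3. We have $\log|g(\zeta)|\lesssim(1+|\zeta|)^\gamma$ everywhere, and $\log g(x)=(bx)^\gamma$ for large positive $x$. So \eqref{eq:phi} gives (ii), as well as the first part of (iii). By (Q2) with $a=0$ and $c=\zeta_k$,
$$|\psi_k(\xi)-\psi_k(0)|\gtrsim\kk^{-L},\qquad |\xi|=1/8.$$
The minimum principle for the zero-free function $(\psi_k(\xi)-\psi_k(0))/\xi$ completes (iii). Finally, if equality holds in \eqref{eq:orders}, then $\tau=0$ and $\alpha=1/\rho$, so that $Z(\pm ir)=r^{1/\rho}e^{\pm i\pi/(2\sigma)}$. As $\pi-\pi/(2\sigma)=\pi/(2\rho)$, property (v) follows from \eqref{eq:phi}.
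\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:fixed}]
For $\omega\in\Omega$ put $Q_k=(B\circ\psi_k)(\psi_k')^2$. This function is holomorphic and zero-free in $\Delta$, and continuous in $\omega$. Since $\psi_k$ is univalent and omits zero, the theorems of Koebe and Bieberbach give $|\psi_k'/\psi_k|\le32$ and $|\psi_k''/\psi_k'|\le32$ for $|\xi|\le1/8$. Hence
\begin{equation}\label{eq:Q}
|Q_k'/Q_k|\le100\,\Gamma_k,\qquad |\xi|\le1/8.
\end{equation}
As $\Omega$ is contractible, we can choose a branch $s_k^*=Q_k(0)^{-1/2}$ which is continuous on $\Omega$. By \eqref{eq:large} and (iii), $|Q_k(0)|\gtrsim C_0\Gamma_k^2n_k^{10}$. We fix $C_0$ so large that this implies
$$|s_k^*|\le\frac{c_0n_k^{-5}}{800\,\Gamma_k}.$$
Define $e_k^*\in\C^{n_k-1}$ by
$$e_{k,j}^*=\frac{Q_k\big(s_k^*\eta_j(e_k)\big)}{Q_k(0)}-1,\qquad j=1,\dots,n_k-1.$$
Since $|\eta_j(e_k)|<4n_k$, estimate \eqref{eq:Q} shows that the quotient has a logarithm of modulus at most $c_0n_k^{-4}/2$. Thus $\|e_k^*\|_\infty\le c_0n_k^{-4}$, and $\omega\mapsto(s_k^*,e_k^*)_{k\in\Z}$ is a continuous map of $\Omega$ into itself. By the Schauder--Tychonoff theorem it has a fixed point. Let $f$ be the corresponding entire function.

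At the fixed point, $s_k\neq0$. By (i), the zeros of $f'$ are simple, and they are the points $c=\psi_k(\xi)$ with $\xi=s_k\eta_j(e_k)$. At such a point Proposition~\ref{prop:hermite} gives
$$f''(c)\psi_k'(\xi)^2=p_k''(\xi)=-\frac{1+e_{k,j}}{s_k^2}\,p_k(\xi)=-Q_k(\xi)p_k(\xi)=-B(c)f(c)\psi_k'(\xi)^2.$$
This is \eqref{eq:iprop}, so $A$ is entire.

To find the growth of $A$, write $A=-f''/f'-Bf/f'$. The function $f$ has finite order, and $T(r,B)=o(r^\rho)$. The lemma on the logarithmic derivative and the first main theorem yield
\begin{equation}\label{eq:TA}
T(r,A)=m(r,f/f')+o(r^\rho)=N(r,1/f)-N(r,1/f')+o(r^\rho).
\end{equation}
Put $a_k=\psi_k(0)$. The set $\psi_k(\Delta)$ contains $n_k$ zeros of $f$ and $n_k-1$ zeros of $f'$. By \eqref{eq:cluster} and the bound for $\psi_k'/\psi_k$, each of these points $z$ satisfies $\big|\log|z/a_k|\big|\le n_k^{-4}$. Therefore
$$N(r,1/f)-N(r,1/f')=\sum_{k\in\Z}\log^+\frac r{|a_k|}+O\bigg(\sum_{|a_k|\le3r}n_k^{-3}\bigg).$$
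Since $|a_k|\simeq\kk^{1/\rho}$ and $n_k\to\infty$, the first sum is comparable to $r^\rho$ and the error is $o(r^\rho)$. Now \eqref{eq:TA} gives $T(r,A)\simeq r^\rho$.
\end{proof}

For the existence theorems it only remains to verify \eqref{eq:large}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $d=\rho(2L+10\gamma)$, and let $B$ be a polynomial of degree $n\ge d$. Put $B_R(z)=R^2B(Rz)$. By (iii), for all large $R$,
$$|B_R(z)|\gtrsim R^{n+2}\kk^{n/\rho},\qquad \left|\frac{zB_R'(z)}{B_R(z)}\right|\le2n,\qquad z\in U_k,$$
with a constant independent of $R$ and $k$. So $B_R$ satisfies \eqref{eq:large} with $\Gamma_k=2n$ once $R$ is large enough. Proposition~\ref{prop:fixed} provides entire functions $f_R$ and $A_R$ of the required growth such that $f_R''+A_Rf_R'+B_Rf_R=0$. Then $f(z)=f_R(z/R)$ solves \eqref{eq:de} with $A(z)=R^{-1}A_R(z/R)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trans}]
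Let $\sigma=\rho/(2\rho-1)$, so that $\sigma>\rho$ and equality holds in \eqref{eq:orders}. Choose $\theta_0$ with $\pi/(2\rho)<\theta_0<\min\{\pi,\pi/(2\beta)\}$. By (iii) and (v), there is $r_0$ such that all the sets $U_k$ lie in
$$S=\{|z|\le r_0\}\cup\{|\arg(-z)|\le\theta_0\}.$$
Take $j_0$ with $j_0^{1/\beta}>2r_0$, and let $B_0(z)=\prod_{j\ge j_0}(1-zj^{-1/\beta})$. This product has order $\beta$, and its classical asymptotic formula \cite[Chapter~I]{Le} reads
$$\log|B_0(-re^{i\theta})|=\Big(\frac{\pi\cos\beta\theta}{\sin\pi\beta}+o(1)\Big)r^\beta,\qquad r\to\infty,$$
uniformly for $|\theta|\le\theta_0$. Since $B_0$ has no zeros in $S$, there is $c>0$ such that $|B_0(z)|\ge c\exp(c|z|^\beta)$ on $S$. Also $|z-j^{1/\beta}|\gtrsim j^{1/\beta}$ for $z\in S$ and $j\ge j_0$, so $B_0'/B_0$ is bounded on $S$. By (iii), a large constant multiple $B$ of $B_0$ satisfies \eqref{eq:large} with $\Gamma_k\simeq\kk^{1/\rho}$. Proposition~\ref{prop:fixed} finishes the proof.
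\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We show that $f$ is bounded in a region where $A$ is large. Fix an integer $n$ greater than $\rho(A)$, $\rho(f)$ and $\deg B$, and put $u=\log|A|-7n\log|z|$. Let $E$ be the union of the discs $|z-c|<|c|^{-4n}$ about the zeros $c$ of $f'$ with $|c|\ge1$. The differentiated Poisson--Jensen formula gives $|f''/f'|\le|z|^{6n}$ for large $z\notin E$. Hence \eqref{eq:de} implies
\begin{equation}\label{eq:small}
\left|\frac{f'}f\right|=\frac{|B|}{|A+f''/f'|}\le|z|^{-6n}
\end{equation}
at all large $z\notin E$ where $u>0$.

We first remove the exceptional set. Let $r=|z_0|$ be large and $u(z_0)\ge1$. The radii $t\in(0,1/2)$ for which the circle $|z-z_0|=t$ meets $E$ form a set of measure at most $r^{-3n}$. Suppose that each of the other circles contains a point where $u\le0$. Then \eqref{eq:tsuji}, applied to $u^+$ in the unit disc about $z_0$, gives
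$$u(z_0)\lesssim r^n\exp\bigg(-\frac12\int_{r^{-3n}}^{1/2}\frac{dt}t\bigg)\lesssim r^{-n/2},$$
which is impossible for large $r$. So \eqref{eq:small} holds on a whole circle $|z-z_0|=t<1/2$. By the argument principle $f$ has no zeros inside, and the maximum principle applies to $f'/f$. We obtain $R\ge1$ such that
\begin{equation}\label{eq:small2}
|f'(z)/f(z)|\le|z|^{-5n}\qquad\text{if }|z|\ge R\text{ and }u(z)\ge1.
\end{equation}

The Poisson--Jensen formula also gives $\int_{|z|<r}|A'/A|\,dx\,dy=O(r^{n+1})$, so that $|\nabla u|\,|z|^{-5n}$ is integrable over $|z|>R$. By the coarea formula, $u$ has a regular value $a>\max\{1,\max_{|z|=R}u\}$ for which
\begin{equation}\label{eq:length}
\int_{\{u=a,\ |z|>R\}}|z|^{-5n}\,|dz|<\infty.
\end{equation}
The set $\{u>a,\ |z|>R\}$ is non-empty because $A$ is transcendental. Let $D$ be one of its components. Its boundary is a locally finite union of disjoint smooth curves on which $u=a$, and each of them separates the plane.

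Join two given points of $D$ by a circular arc about the origin and a radial segment, both in $|z|>R$. When this path first meets a boundary curve of $D$, follow that curve to its last intersection with the path, and continue in the same way. The resulting path lies in $\overline D$ and uses each boundary curve at most once. By \eqref{eq:small2} and \eqref{eq:length}, the integral of $|f'/f|$ along it is bounded independently of the two points. Hence $|f|\le C$ in $D$ for some $C$.

Let $v_1=u-a$ in $D$ and $v_1=0$ elsewhere, and let $v_2=\log^+(|f|/C)$. These are non-constant subharmonic functions in $\C$, and they are positive on disjoint sets. Both sets meet every large circle, so the functions $\theta_1,\theta_2$ from \eqref{eq:tsuji} satisfy $\theta_1(t)+\theta_2(t)\le2\pi$ for $t\ge t_0$, say. Fix $\rho_1>\rho(A)$ and $\rho_2>\rho(f)$. For large $r$, inequality \eqref{eq:tsuji} and then the Cauchy--Schwarz inequality give
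$$\pi\int_{t_0}^r\frac{dt}{t\,\theta_j(t)}\le\rho_j\log\frac r{t_0},\qquad \int_{t_0}^r\theta_j(t)\,\frac{dt}t\ge\frac\pi{\rho_j}\log\frac r{t_0},\qquad j=1,2.$$
Adding over $j$, we get $1/\rho_1+1/\rho_2\le2$. The theorem follows as $\rho_1\to\rho(A)$ and $\rho_2\to\rho(f)$.
\end{proof}

\section{Examples of finite order solutions}

When all clusters have the same size, the mechanism can be seen in closed form.

\begin{example}
The function $f=1+e^z$ has no critical points, so \eqref{eq:iprop} is void. For any polynomial $B\not\equiv0$ it solves \eqref{eq:de} with $A=-1-B(1+e^{-z})$. Here $\rho(A)=\rho(f)=1$, and Theorem~\ref{thm:lower} holds with equality.
\end{example}

\begin{example}
Let $B$ be a non-zero constant. The function $(1+e^z)^2$ solves no equation \eqref{eq:de}, since its zeros are double. Split them by putting $f=(1+e^z)^2-s^2$. At each critical point $f''=2$ and $f=-s^2$, so \eqref{eq:iprop} holds exactly when $s^2=2/B$. In that case
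$$A=-\frac{B+4}2-\frac{B-2}2\,e^{-z}.$$
For large $|B|$ the zeros form pairs of diameter comparable to $|B|^{-1/2}$, in line with the choice of $s_k^*$ in the proof of Proposition~\ref{prop:fixed}.
\end{example}

In our construction it is the growth of the cluster sizes that brings the order of $A$ below one.

\begin{example}
Take $\rho=3/4$ and $\sigma=3/2$ in Theorem~\ref{thm:main}. The $k$th cluster of the solution constructed above contains about $|k|$ zeros. It lies at distance about $|k|^{4/3}$ from the origin, asymptotically in one of the directions $\arg z=\pm\pi/3$. The disc $|z|<r$ thus contains about $r^{3/2}$ zeros, but only about $r^{3/4}$ clusters.
\end{example}

\end{document}
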